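# Invariance of Heegaard Floer homology by deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the four Heegaard Floer homology groups, with integer coefficients, are invariants of a three-manifold with a $\mathrm{Spin}^c$-structure. Each Heegaard move becomes a deformation problem for a pair of monotone Lagrangian tori. No holomorphic triangles are counted, and no curves are glued across a connected-sum neck. The proof covers both the symmetric product definition and the cylindrical one.

---

In [OS], Ozsváth and Szabó built groups $HF^\infty$, $HF^+$, $HF^-$ and $\widehat{HF}$ from a Heegaard diagram for a closed oriented three-manifold $Y$ and a $\mathrm{Spin}^c$-structure $\mathfrak s$. They counted holomorphic strips in a symmetric product of the Heegaard surface $\Sigma$. Lipshitz [L] later obtained the same groups from curves in $\Sigma\times[0,1]\times\mathbb R$. Much of both papers goes into showing that the choice of diagram does not matter.

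Any two pointed diagrams for $Y$ are connected by the following moves, performed away from the basepoint [OS, Proposition 7.1]:

- isotopies of the attaching circles;
- handleslides;
- stabilizations and their inverses.

All four groups are computed from one complex $C$, recalled in Section 1. We prove:

**Theorem 1** (Compare [L, Theorem 1]). *Take two pointed Heegaard diagrams for $Y$, with any regular almost complex structures. If both are strongly admissible for $\mathfrak s$, their orientation systems can be matched bijectively so that the complexes $C$ are homotopy equivalent over $\mathbb Z[U]$. If both are weakly admissible, the same holds over $\mathbb Z[[U]]$. Hence $HF^\infty$, $HF^+$, $HF^-$ and $\widehat{HF}$ are invariants of $(Y,\mathfrak s)$, as relatively graded $\mathbb Z[U]$-modules.*

We first work in the symmetric product. The result for the cylindrical groups then follows from:

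**Theorem 2** (Compare [L, Theorem 2]). *For an admissible diagram, the cylindrical complex and the symmetric product complex are homotopy equivalent, under a bijection of orientation systems.*

The main novelty concerns stabilization. For $HF^\pm$ and $HF^\infty$, the proofs we know stretch a neck until holomorphic curves break, count the pieces on the new torus $E$, and glue them back. See [OS, §10], [L, §12 and Appendix A] and, more recently, [AM]. We pinch the same neck, but take the limit of the symmetric products over the Picard variety. There the relevant region converges *smoothly* to an open subset of $\mathrm{Sym}^g(\Sigma)\times E$, and the open mapping theorem keeps the strips inside it. Nothing needs to be glued back. The description of symmetric products over the Picard variety is classical [ACGH]. A topological precursor, for $\mathrm{Sym}^2$, is Fintushel's remark recorded in [P, §3].

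The idea of realizing a handleslide by a Lagrangian isotopy is due to Perutz [P], who uses symplectic sums and perturbs the class of the symplectic form. We keep the class fixed. Our isotopy comes from the familiar identification of the symmetric square of a pair of pants with $(\mathbb C^*)^2$ (see, for example, [LP]).

We take as given the definitions of the complexes, the elementary topology of symmetric products, and the general theorems of Floer theory recalled in Sections 2 and 6. We use no invariance or comparison theorem from [OS], [L] or [P].

The paper is organized as follows. Section 1 fixes notation. Section 2 proves a deformation principle that removes any need to keep intermediate diagrams admissible. Sections 3, 4 and 5 treat the three moves. Section 6 proves Theorem 2, and Section 7 compares the steps with those of [L].

## 1. Basic definitions and notation

Fix a pointed diagram $\mathcal H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,z)$ of genus $g\ge2$, as in [L], and a complex structure $j$ on $\Sigma$. Let $X=\mathrm{Sym}^g(\Sigma)$, with complex structure $I$ and diagonal $\Delta$. It contains the divisor $V=z+\mathrm{Sym}^{g-1}(\Sigma)$ and the tori $T_\alpha$, $T_\beta$.

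Let $\mathbb D=[0,1]\times\mathbb R$, with coordinate $\zeta=s+it$. A *strip* is a map $\mathbb D\to X$ sending $s=0$ to $T_\beta$ and $s=1$ to $T_\alpha$, and converging to intersection points at the ends. Write $\mu$ for its Maslov index and $n$ for its intersection number with $V$. Its *domain* is the 2-chain on $\Sigma$ whose multiplicity at $y$ is the intersection number with $y+\mathrm{Sym}^{g-1}(\Sigma)$.

We use three topological facts ([Mac], [OS, §2 and Theorem 4.9]).

- **(T1)** $H_1(X)\cong H_1(\Sigma)$, and $c_1(X)$ agrees with $[V]$ on $\pi_2(X)$.
- **(T2)** Components of the space of paths from $T_\beta$ to $T_\alpha$ correspond to $\mathrm{Spin}^c$-structures. To find the structure, view a path as $g$ arcs in $\Sigma$, join their ends to the centers of the compressing discs, and add the gradient line through $z$. The result is an Euler chain in the sense of Turaev [T].
- **(T3)** The domains of loops in the component $\mathfrak s$ are the chains $P+n[\Sigma]$ with $P$ periodic, and $\mu=\langle c_1(\mathfrak s),P\rangle+2n$. Here *periodic* means bounded by whole attaching circles and of multiplicity zero at $z$. Periodic domains form a copy of $H_2(Y)$, which injects into $H_1(\Sigma)$ by taking the $\beta$-boundary.

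The diagram is *weakly admissible* if every nonzero periodic $P$ with $\langle c_1(\mathfrak s),P\rangle=0$ has coefficients of both signs. It is *strongly admissible* if every nonzero periodic $P$ with $\langle c_1(\mathfrak s),P\rangle=2k\ge0$ has a coefficient greater than $k$.

The complex $C$ is free on the points of $T_\alpha\cap T_\beta$ in $\mathfrak s$, with
$$\partial\mathbf x=\sum_{\mathbf y}\ \sum_{\mu(A)=1}\#\widehat{\mathcal M}(A)\,U^{n(A)}\,\mathbf y. \tag{1}$$
Here $A$ runs over classes of strips from $\mathbf x$ to $\mathbf y$. The ground ring is $\mathbb Z[U]$ in the strong case and $\mathbb Z[[U]]$ in the weak case. Then
$$CF^\infty=C[U^{-1}],\qquad CF^-=UC,\qquad CF^+=CF^\infty/CF^-,\qquad \widehat{CF}=C/UC .$$
Only the last two are used in the weak case, and they are unaffected by completion.

Let $\sigma$ be an area form on $\Sigma$ of total area one. We use the smoothing theorem of Varouchas and Perutz [P, last section]: *for any neighborhood of $\Delta$, the product form induced by $\sigma$ can be changed into a Kähler form $\omega$ on $X$ by adding $dd^c$ of a continuous function supported in that neighborhood.* We always choose the neighborhood to miss the tori in use. These tori are then Lagrangian, $[\omega]$ is dual to $V$, and the $\omega$-area of a strip is the $\sigma$-area of its domain.

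## 2. Chain complexes

**Definition 2.1.** A *Floer datum* consists of a closed symplectic manifold $(M,\omega)$, a closed symplectic submanifold $V$ of codimension two, Lagrangian tori $L_0,L_1\subset M\setminus V$, and a component $\mathfrak s$ of the space of paths from $L_0$ to $L_1$. We require:

- **(F1)** each $H_1(L_i)\to H_1(M)$ is injective;
- **(F2)** $[\omega]$, $c_1(M)$ and $[V]$ agree on $\pi_2(M)$;
- **(F3)** the signed count of Maslov index two discs through a generic point of each $L_i$ is zero.

By (F1), a disc on $L_i$ has boundary contractible in $L_i$. So the tori are monotone, every bubble has index at least two, and the count in (F3) is invariant under deformation [Oh].

A loop $\phi$ in $\mathfrak s$ has an area $\omega(\phi)$, numbers $\mu(\phi)$ and $n(\phi)$, and a boundary class $\partial_0\phi\in H_1(L_0)$. If $\partial_0\phi=0$, then (F1) lets us cap $\phi$ off to a sphere by discs in the tori. Hence
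$$\partial_0\phi=0\quad\Longrightarrow\quad \omega(\phi)=n(\phi),\quad \mu(\phi)=2n(\phi). \tag{2}$$
Call the datum *$\lambda$-balanced* if $\omega-n=\lambda(\mu-2n)$ on all loops. Call it *balanced* if this holds with $\lambda=\frac12$, that is, if $\omega=\mu/2$.

Spin structures on the tori orient the moduli spaces coherently [FOOO, Chapter 8]. An *orientation system* is such an orientation twisted by a $\pm1$ local system on $\mathfrak s$ whose monodromy depends only on $\partial_0\phi$. Orientation systems are carried along by any deformation of the datum. For a Heegaard diagram, their isomorphism classes form a torsor over $\mathrm{Hom}(H_2(Y),\pm1)$.

The next statement is the basic theorem of monotone Lagrangian Floer theory [Fl, Oh, FOOO], with the weights $U^n$ inserted.

**Proposition 2.2.** *Take a $\lambda$-balanced datum with transverse tori, and a generic path $J_s$ of $\omega$-tame almost complex structures preserving $TV$. Then (1) defines a complex over $\mathbb Z[[U]]$, and over $\mathbb Z[U]$ if the datum is balanced. Its homotopy type is independent of $J_s$ and is unchanged by Hamiltonian isotopies of either torus supported in $M\setminus V$.*

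We recall how the hypotheses enter. The area of a strip is determined by its ends, $\mu$ and $n$, and in the balanced case by its ends and $\mu$ alone. Positivity of intersections gives $n\ge0$. No strip lies in $V$, so perturbations away from $V$ achieve transversality. For index reasons, the only bubbles that matter are those attached to a constant strip in the proof of $\partial^2=0$. There the discs cancel by (F3), and generically no sphere of Chern number one passes through an intersection point.

Call $J_s$ *regular* if all strips with $\mu\le1$ are transversally cut out. The same index count shows that the numbers in (1) are then finite and stable under small perturbations, so a regular path computes $C$. This also holds with "all strips" replaced by "all strips up to a given area", for the terms up to that area. For non-transverse tori, we define $C$ after a Hamiltonian perturbation.

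Say that two data are *deformation equivalent* if, up to diffeomorphism, they are joined by a smooth path of data with $M$ and $V$ fixed. No balancing is required along the path.

**Proposition 2.3.** *Suppose a $\lambda$-balanced datum and a $\lambda'$-balanced datum are deformation equivalent. Then their complexes are homotopy equivalent over $\mathbb Z[[U]]$, and over $\mathbb Z[U]$ if both data are balanced.*

*Proof.* Let the path be $(\omega_r,L_{0,r},L_{1,r})$, and put $\lambda_r=(1-r)\lambda+r\lambda'$. We first make it $\lambda_r$-balanced.

By (2), the defect $\omega_r-n-\lambda_r(\mu-2n)$ depends only on $\partial_0\phi$. By (F1), it equals $\int_{\partial_0\phi}\xi_r$ for a smooth family of closed 1-forms $\xi_r$ on $M$ with $\xi_0=\xi_1=0$. Subtract differentials of functions vanishing on $V$, so that $\xi_r$ annihilates the $\omega_r$-normal bundle of $V$. The symplectic vector field dual to $\xi_r$ is then tangent to $V$.

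Move $L_{0,r}$ by the flow of this field for unit time. The torus stays off $V$, the numbers $\mu$ and $n$ are unchanged, and the area of $\phi$ changes by $\pm\int_{\partial_0\phi}\xi_r$. With the right sign, the defect disappears.

Now the homotopy type of $C$ is locally constant in $r$. To see this, fix $r_0$ and choose a Hamiltonian function, supported off $V$, whose flow makes the tori transverse. The same function works for $r$ near $r_0$. The perturbed tori at $r_0$ are carried to those at $r$ by a diffeomorphism that is $C^1$-close to the identity and supported off $V$. Tameness is an open condition, so this diffeomorphism carries a generic path $J_s$ for $r_0$ to an $\omega_r$-tame path. The two complexes count the same strips. ∎

## 3. Admissibility and isotopy invariance

Let $\mathrm{AJ}\colon X\to\mathbb C^g/\Lambda$ be the Abel–Jacobi map. It was already used to control bubbling in [OS, §3]. The following lemma is a classical fact about real curves.

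**Lemma 3.1.** *For a suitable $j$ and suitable linear coordinates, $\mathrm{AJ}(T_\beta)$ lies in a translate of the image of $\mathbb R^g$, and each point of $T_\beta$ is a whole fiber of $\mathrm{AJ}$. For this $j$, every holomorphic disc on $T_\beta$ and every holomorphic sphere meeting $T_\beta$ is constant.*

*Proof.* Identify $\Sigma$ with the double of a planar domain, so that the $\beta_i$ are $g$ of its $g+1$ boundary circles. Give $\Sigma$ the doubled complex structure. Define $\mathrm{AJ}$ using a basis of holomorphic 1-forms that are real along these circles. This gives the first claim.

A nonzero real form has an even number of zeros on each circle and $2g-2$ zeros in all. So it cannot vanish somewhere on every $\beta_i$. The space of forms vanishing on a divisor $D\in T_\beta$ is invariant under conjugation, so it is zero. By Riemann–Roch, $h^0(D)=1$, which is the second claim.

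On a disc or a sphere, $\mathrm{AJ}$ lifts to $\mathbb C^g$ and is constant by the maximum principle. The last claim follows. ∎

**Proposition 3.2.** *$(X,\omega,V,T_\beta,T_\alpha,\mathfrak s)$ is a Floer datum. Its deformation class is independent of $j$, $\sigma$ and $\omega$, and is unchanged by pointed isotopies.*

*Proof.* Conditions (F1) and (F2) follow from (T1). For an isotopy, choose $\omega$ to be the product form near all the tori that occur.

For a path $j_r$, the symmetric products form a smooth bundle over $[0,1]$. Trivialize it, respecting $V$ and the two transverse tori, to obtain a path $I_r$ on one manifold. Consider the closed forms dual to $V$ that tame $I_r$ and vanish on both tori. They form a nonempty convex set, and a form that works for $r$ works for nearby $r$. A partition of unity gives a path $\omega_r$ with any prescribed ends.

Finally, (F3) is invariant under these deformations. It holds for $T_\beta$ by Lemma 3.1, and for $T_\alpha$ by symmetry. ∎

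By (T3), this datum is $\lambda$-balanced exactly when $\int_P\sigma=\lambda\langle c_1(\mathfrak s),P\rangle$ for all periodic $P$.

**Lemma 3.3** (Compare [OS, Lemma 4.12], [L, §5]).

1. *A weakly admissible diagram is $\lambda$-balanced for some $\sigma$ and $\lambda$. A diagram is strongly admissible if and only if it is balanced for some $\sigma$.*
2. *Any diagram can be made balanced by an isotopy supported away from a given finite set containing $z$.*

*Proof.* (1) We use Stiemke's lemma: a subspace of $\mathbb R^N$ containing no nonzero nonnegative vector is orthogonal to a positive vector. For a rational subspace, it suffices to test integral vectors. The positive vector will list the areas of the regions.

In the weak case, apply the lemma to the periodic domains killed by $c_1(\mathfrak s)$. In the strong case, apply it to the chains $P-k[\Sigma]$ with $2k=\langle c_1(\mathfrak s),P\rangle$. If such a chain were nonnegative, its multiplicity at $z$ would give $k\le0$, and $-P$ would violate strong admissibility unless $P=0$. Conversely, a nonzero chain $P-k[\Sigma]$ of area zero has a positive coefficient.

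(2) Every class in $H^1(\Sigma;\mathbb R)$ is represented by a closed form $\xi$ vanishing near the finite set. Flowing the $\beta$-circles along the dual vector field changes $\int_P\sigma$ by the integral of $\pm\xi$ over the $\beta$-boundary of $P$. By (T3), these changes can be prescribed arbitrarily. A small Hamiltonian perturbation restores transversality. ∎

## 4. Handleslides

**Proposition 4.1** (Compare [P, Theorem 1.2]). *Diagrams that differ by a pointed handleslide have deformation equivalent data, with the same $\mathrm{Spin}^c$-structure.*

*Proof.* By symmetry, suppose $\beta_1$ is slid over $\beta_2$ to give $\beta_1'$.

*Step 1: the model.* A monic quadratic polynomial is determined by its values at $0$ and $1$. So
$$(a_1,a_2)=\bigl(x_1x_2,\ (x_1-1)(x_2-1)\bigr)$$
identifies $\mathrm{Sym}^2(\mathbb C\setminus\{0,1\})$ with $(\mathbb C^*)^2$. For small $\rho>0$, take as models
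$$\beta_1=\{|x|=\rho\},\qquad \beta_2=\{|x-1|=\rho\},\qquad \beta_1'=\{|x|=\rho^{-1}\}.$$
Parametrize the circles by angles. Up to factors $1+O(\rho)$ in $C^1$,
$$(a_1,a_2)=(\rho e^{i\theta_1},-\rho e^{i\theta_2})\ \text{ on }\beta_1\times\beta_2,\qquad (a_1,a_2)=(\rho^{-1}e^{i\theta_1},e^{i(\theta_1+\theta_2)})\ \text{ on }\beta_1'\times\beta_2 .$$
For $k\ge3$, model $\beta_k$ on the unit circle in a copy of $\mathbb C^*$ with coordinate $a_k$.

On $(\mathbb C^*)^g$, put $H_k=\log|a_k|$ and $\psi_{\rm flat}=\sum H_k^2$. The form $dd^c\psi_{\rm flat}$ is translation invariant and Kähler, and the fibers of $(H_1,\dots,H_g)$ are Lagrangian. The two model tori are $O(\rho)$-close in $C^1$ to fibers $F_0$ and $F_1$.

Join $F_0$ to $F_1$ by a path of fibers $F_r$. Let $K$ be the closed unit neighborhood of their union. For $\rho$ small there is a diffeomorphism $\varphi$, isotopic to the identity with support in $K$, taking $F_0$ and $F_1$ to the model tori. It is $O(\rho)$-close to the identity in $C^1$, so $\varphi_*dd^c\psi_{\rm flat}$ still tames the complex structure. Fix such a $\rho$.

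Choose a compact pair of pants $\Pi\subset\mathbb C\setminus\{0,1\}$ and compact annuli $A_k\subset\mathbb C^*$ so large that $K$ lies in the interior of
$$\Omega=\mathrm{Sym}^2(\Pi)\times A_3\times\dots\times A_g .$$
By Proposition 3.2, we may choose $j$ so that $\Pi$ and the $A_k$ embed conformally and disjointly in $\Sigma\setminus z$, with the model circles going to the actual ones. Then $\Omega\subset X\setminus V$.

*Step 2: a Kähler form that is flat on $K$.* Since $[\omega]$ is dual to $V$, we have $\omega=dd^c\psi_0$ on $X\setminus V$, with $\psi_0\to+\infty$ at $V$.

On $\Omega$ we can write $H_k(D)=\sum_{x\in D}h_k(x)$, where $h_k$ is harmonic near $\Pi\cup\bigcup A_i$. This compact set has connected complement in $\Sigma$. By Runge's theorem for harmonic functions [Mal], $h_k$ is a uniform limit on it of harmonic functions on $\Sigma\setminus z$. Summing these over divisors gives pluriharmonic functions $\tilde H_k$ on $X\setminus V$ that approximate $H_k$ smoothly near $K$.

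For small $\kappa>0$, the function $\sum\tilde H_k^2+\kappa\psi_0$ is strictly plurisubharmonic on $X\setminus V$. It is as close as we like to $\psi_{\rm flat}$ in $C^2$ on a fixed neighborhood of $K$. Patching with a fixed cutoff function gives a strictly plurisubharmonic $\psi$ on $X\setminus V$ that equals $\psi_{\rm flat}$ on $K$.

Put $c=\max_K\psi_0+3$, and choose $\epsilon>0$ with $|\epsilon\psi|\le1$ on $\{\psi_0\le c+3\}$. On this set, let $\psi_1$ be Richberg's regularized maximum of $\psi_0$ and $c+\epsilon\psi$. It is smooth and strictly plurisubharmonic, and equals the maximum where the two functions differ by at least one. Extend it by $\psi_0$.

Then $\omega_1=dd^c\psi_1$ is a Kähler form on $X$. It equals $\omega$ near $V$ and $\epsilon\,dd^c\psi_{\rm flat}$ on $K$.

*Step 3: the deformation.* The form $\omega'=\varphi_*\omega_1$ tames $I$, and $\omega'-\omega$ has a primitive with compact support in $X\setminus V$. The tori $\varphi(F_r)$ are $\omega'$-Lagrangian and run from $T_\beta$ to $T_{\beta'}$.

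The forms $\omega^r=(1-r)\omega+r\omega'$ tame $I$ and vanish on both $T_\beta$ and $T_{\beta'}$. Moser's argument gives an isotopy $m_r$, supported off $V$, with $m_r^*\omega^r=\omega$. Concatenate the three paths
$$(\omega^r,\,T_\beta,\,m_rT_\alpha),\qquad(\omega',\,\varphi(F_r),\,m_1T_\alpha),\qquad(\omega^{1-r},\,T_{\beta'},\,m_{1-r}T_\alpha).$$

It remains to track $\mathfrak s$. The motion of $T_\alpha$ is retraced, so components of the path space are identified by moving one end inside $\Omega$. Realize both diagrams by one Morse function. The surface $\Pi$ and the compressing discs of $\beta_1,\beta_2,\beta_1'$ lie in a ball in the $\beta$-handlebody. Joining points of $\Pi$ to the two critical points within this ball defines the Euler chain of (T2) for every path from $\Omega$ to $T_\alpha$. Its class is locally constant, so $\mathfrak s$ is preserved. ∎

## 5. Stabilization

**Proposition 5.1.** *Let $\mathcal H$ be balanced, and let $\mathcal H'$ be a stabilization of it. Then $\mathcal H'$ is balanced for a suitable area form, and $C(\mathcal H')\simeq C(\mathcal H)$ over $\mathbb Z[U]$.*

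Let $E=\mathbb C/(\mathbb Z+i\mathbb Z)$, with coordinate $w$. Let $\alpha_0$ and $\beta_0$ be the images of the real and imaginary axes; they meet only at $0$. Choose $q\in E\setminus(\alpha_0\cup\beta_0)$, and let $p\ne z$ be the point of $\Sigma$ where we stabilize.

Plumb $\Sigma$ and $E$ by the equation $yy'=\varepsilon$ in local coordinates at $p$ and $q$. This gives a family $\Sigma_\varepsilon$, with $\Sigma_0=\Sigma\cup_{p=q}E$. For $\varepsilon\neq0$, the surface $\Sigma_\varepsilon$ carries $\mathcal H'$. Let $X_\varepsilon=\mathrm{Sym}^{g+1}(\Sigma_\varepsilon)$, with complex structure $I_\varepsilon$, divisor $V_\varepsilon$ and tori $T'_\alpha,T'_\beta$.

Fix compact neighborhoods $N\subset\operatorname{int}N'$ and $N'\subset E\setminus q$ of $\alpha_0\cup\beta_0$.

**Lemma 5.2.** *For small $\varepsilon>0$ there are codimension zero embeddings $\Phi_\varepsilon\colon X\times N'\to X_\varepsilon$ such that:*

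- *the preimages of $T'_\alpha$, $T'_\beta$ and $V_\varepsilon$ are $T_\alpha\times\alpha_0$, $T_\beta\times\beta_0$ and $V\times N'$;*
- *$\Phi_\varepsilon^*I_\varepsilon\to I\times i$ in $C^\infty$ as $\varepsilon\to0$.*

*Proof.* Let $\mathcal P$ be the relative Picard variety of line bundles of degree $g+1$ that have degrees $g$ and $1$ on the two components of $\Sigma_0$. Because the node separates, $\mathcal P$ is a smooth proper family of complex tori, with
$$\mathcal P_0=\mathrm{Pic}^g(\Sigma)\times\mathrm{Pic}^1(E)=\mathrm{Pic}^g(\Sigma)\times E$$
([BLR, Chapter 9], [Fay, Chapter III]). It is the quotient of $\mathbb C^{g+1}$ by the periods of holomorphic 1-forms $\kappa^0_\varepsilon,\dots,\kappa^g_\varepsilon$ depending holomorphically on $\varepsilon$. We may take $\kappa_0^0$ to be $dw$ on $E$ and zero on $\Sigma$, and the other $\kappa^k_0$ to vanish on $E$.

Let $\mathcal X$ be the space of triples $(\varepsilon,L,[\tau])$, where $L\in\mathcal P_\varepsilon$ and $\tau$ is a nonzero section of $L$. For $\varepsilon\ne0$, its fiber is $X_\varepsilon$.

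To write equations for $\mathcal X$, choose a divisor $Z$ of $m$ points away from the neck, with many on each component. Then $H^1(L(Z))=0$, so the spaces $H^0(L(Z))$ form a vector bundle of rank $m+1$ locally on $\mathcal P$. The $m$ equations $\tau|_Z=0$ cut out $\mathcal X$ in its projectivization. In particular, $\mathcal X\to\mathcal P$ is proper.

Now let $\varepsilon=0$ and $L|_E=\mathcal O(w)$. There is an exact sequence
$$0\to\mathcal O_E(w-q)\to L\to L|_\Sigma\to0 .$$
If $w\ne q$, the first term has no cohomology. So restriction identifies sections of $L$ with sections of $L|_\Sigma$, and does so in families. The part of $\mathcal X_0$ over $E\setminus q$ is therefore $X\times(E\setminus q)$, as a complex space.

This space is smooth of codimension $m$, so the $m$ equations have independent differentials along it. Near it, then, $\mathcal X$ is a manifold and $\varepsilon$ is a submersion.

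The equation $\tau(z)=0$ cuts out a smooth family of divisors there. The attaching circles avoid the neck, so the tori also form smooth families, which meet transversally. At $\varepsilon=0$ these families are the three product submanifolds in the statement. Integrate a lift of $\partial/\partial\varepsilon$ tangent to all three. ∎

Gromov limits of strips consist of strips, discs and spheres. We call these limits *stable strips*.

**Lemma 5.3.** *Fix $B$. For all small $\varepsilon>0$, every $I_\varepsilon$-holomorphic stable strip whose domain has multiplicities at most $B$ lies in $\Phi_\varepsilon(X\times\operatorname{int}N)$.*

*Proof.* The preimage in $\mathcal X$ of $Q=\mathrm{Pic}^g(\Sigma)\times(\alpha_0\cup\beta_0)\subset\mathcal P_0$ is $X\times(\alpha_0\cup\beta_0)$. By properness, it suffices to show that the image of the stable strip in $\mathcal P$ approaches $Q$ uniformly as $\varepsilon\to0$.

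Spheres have constant image in $\mathcal P$, and the stable strip is connected. So we need only consider a strip or disc component $u$. By positivity, its multiplicities are also at most $B$.

First we bound the length of its boundary. Near $T'_\alpha$, the map $u$ splits into $g+1$ holomorphic maps to $\Sigma_\varepsilon$, one for each $\alpha_i$. Let $y\in\alpha_i$ be a regular value of the corresponding boundary path, not on a $\beta$-circle. Near each preimage of $y$, the map covers one of the two sides of $\alpha_i$. Hence $y$ has at most $2B$ preimages, and the path has length at most $2B\,\mathrm{length}(\alpha_i)$. The same holds for the $\beta_i$.

Let $D_0$ be a boundary value of $u$; for a strip, take one of its ends. Integrating the forms $\kappa^k_\varepsilon$ from $D_0$ to $u(\zeta)$ gives a holomorphic map $v=(v^0,\dots,v^g)$, with
$$\mathcal O(u(\zeta))=\mathcal O(D_0)+v(\zeta)\quad\text{in }\mathcal P_\varepsilon .$$
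The length bound and the maximum principle bound $v$ independently of $u$ and $\varepsilon$.

As $\varepsilon\to0$, we have $\operatorname{Im}\kappa^0_\varepsilon\to0$ along every $\alpha$-circle and $\operatorname{Re}\kappa^0_\varepsilon\to0$ along every $\beta$-circle. So for a strip, $v^0$ takes the boundary into the cross
$$\{|\operatorname{Im}|\le\eta\}\cup\{|\operatorname{Re}|\le\eta\},\qquad \eta\to0\ \text{ as }\varepsilon\to0 .$$
Every component of the complement of the cross is unbounded. By the open mapping theorem, the whole image of $v^0$ lies in the cross. For a disc, the same argument confines $v^0$ to the appropriate one of the two bars.

In the limit, the $E$-coordinate of $\mathcal O(u(\zeta))$ is that of $D_0$ plus $v^0(\zeta)$. The $E$-coordinate of $D_0$ is $0$ for a strip, and lies on $\alpha_0$ or $\beta_0$ for a disc on the corresponding torus. In each case the sum lies on $\alpha_0\cup\beta_0$. ∎

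*Proof of Proposition 5.1.* The regions of $\mathcal H$ and $\mathcal H'$ correspond. So do their generators, by $\mathbf x\mapsto\mathbf x+0$, and this preserves $\mathfrak s$ by (T2). Giving corresponding regions equal areas makes $\mathcal H'$ balanced. Strips with $\mu\le1$ then have area bounded independently of $\varepsilon$. Hence their domains, being nonnegative, have multiplicities at most some $B$.

We compare both diagrams with the product datum
$$M=X\times E,\qquad V\times E,\qquad T_\beta\times\beta_0,\qquad T_\alpha\times\alpha_0 .$$
It is balanced, because the space of paths from $\beta_0$ to $\alpha_0$ is contractible.

Holomorphic strips, discs and spheres in $(E,\alpha_0,\beta_0)$ are constant, by the open mapping argument above. The constant strip at $0$ has invertible linearization. So $M$ satisfies (F3), and a product path $J_s\times i$ shows that $C(M)\simeq C(\mathcal H)$.

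It also follows that all stable strips for $I\times i$ lie in $X\times\{0\}$. By Gromov compactness, there is a neighborhood $\mathcal U$ of the constant path $I\times i$ for which all strips with $\mu\le1$ lie in $X\times N$.

Fix a small $\varepsilon$, and take a generic path $J_s$ on $X_\varepsilon$ very close to $I_\varepsilon$. By Lemma 5.3 and Gromov compactness, its strips with $\mu\le1$ lie in $\Phi_\varepsilon(X\times N)$. By Lemma 5.2, we can extend $\Phi_\varepsilon^*J_s$ from a neighborhood of $X\times N$ to a tame path $J_s'\in\mathcal U$ on $M$ preserving $T(V\times E)$.

Now $\Phi_\varepsilon$ matches the strips with $\mu\le1$ for $J_s'$ and for $J_s$. It also matches their linearizations and their values of $n$. Thus $J'_s$ is regular, and the two complexes count the same strips.

For signs, use product spin structures, which $\Phi_\varepsilon$ respects. Twist all three data by the same character of $H_2(Y)$. Then $C(\mathcal H')=C(M)$ for these paths, and the orientation systems correspond bijectively. ∎

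**Proof of Theorem 1 for the symmetric product.** Connect the two diagrams by pointed Heegaard moves, stabilizing if necessary to keep the genus at least two. By Lemma 3.3, the end diagrams are $\lambda$-balanced, and balanced in the strong case.

Isotopies and handleslides preserve the deformation class of the datum, by Propositions 3.2 and 4.1. At each stabilization, use Lemma 3.3(2) to balance the smaller diagram by an isotopy supported away from $z$ and $p$. This changes neither of the two deformation classes involved, and Proposition 5.1 now applies. Between stabilizations, apply Proposition 2.3. Every step preserves $\mathfrak s$ and the relative grading, and is bijective on orientation systems. ∎

## 6. Comparison with the cylindrical theory

Let $J=(J_s)$ be a path of complex structures on the oriented surface $\Sigma$. Give $W=\Sigma\times\mathbb D$ the structure $J_s\oplus i$. The paths in [L] are also constant near finitely many points of $\Sigma$; we do not need this restriction.

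By a *curve* we mean a holomorphic map $(f,\pi)\colon S\to W$ such that:

- no component lies in a fiber of $W\to\mathbb D$;
- there is one boundary arc on each cylinder $\beta_i\times\{0\}\times\mathbb R$ and $\alpha_i\times\{1\}\times\mathbb R$;
- the ends converge to the chords given by two generators.

Then $\pi$ is a $g$-fold branched cover, and $u(\zeta)=f(\pi^{-1}\zeta)$ is a continuous strip in $X$. The path $J$ is *regular* if all curves are transversally cut out. The cylindrical complex $C_{\rm cyl}(J)$ is given by (1), counting embedded curves of Fredholm index one.

We use the general analysis on which that definition rests. Curves of bounded area converge to holomorphic buildings [BEHWZ, Ab]. Generic perturbations near injective points give transversality [FHS]. Regular curves glue along nondegenerate chords, with coherent signs [Bo, BM].

**Lemma 6.1.** *A curve in class $A$ has Fredholm index $\mu(A)-2d$, where $d$ is a nonnegative integer that vanishes exactly when the curve is embedded.*

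*Proof.* Let $b=g-\chi(S)$ be the total ramification of $\pi$, and let $e(A)$ be the Euler measure of the domain. By Riemann–Roch, the operator on $f^*T\Sigma$ has index $2e(A)-b$. Moving the branch points contributes $2b$, so the total index is $2e(A)+b$. Rasmussen's formula [R, Theorem 9.1] says that $\mu(A)=2e(A)+\Delta\cdot A$.

The sheets are distinct near the boundary and the ends. By positivity of intersections [MS, Appendix E], a small perturbation of the curve has simple branch points and $d\ge0$ positive double points, with $d=0$ exactly in the embedded case. Each branch point contributes $1$ to $\Delta\cdot A$, and each double point contributes $2$. So $\Delta\cdot A=b+2d$. ∎

**Lemma 6.2.** *The homotopy type of $C_{\rm cyl}(J)$ is independent of the regular path $J$.*

*Proof.* This is Floer's continuation argument. Count embedded curves with $\mu=0$ for a generic interpolation $J_{s,t}$. Homotopies count curves with $\mu=-1$ in generic one-parameter families. By Lemma 3.3, areas are bounded and the counts are finite over the relevant ring. We must check that the moduli spaces degenerate only by breaking.

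Each story of a limit consists of a curve in our sense, together with components lying in fibers. A component in a fiber is closed, or has boundary on the $\alpha$-circles alone or on the $\beta$-circles alone. Each set of circles is independent in homology, so these components have total domain $k[\Sigma]$ for some $k\ge0$.

By (T3) and Lemma 6.1, the indices of the curves in all the stories add up to $\mu-2k-2\sum d$. By regularity, this sum is at least $0$ for a fixed interpolation and at least $-1$ in a family. We need only $\mu\le1$ in the first case and $\mu\le0$ in the second. Hence $k=0$ and every $d=0$.

Finally, the Euler characteristic of an embedded curve is $g-\Delta\cdot A$, and $\Delta\cdot A$ is additive. So the embedded curves already account for the Euler characteristic of the original source, and there are no constant components. ∎

It now suffices to compare the theories for one well-chosen $J$. We perturb only near the boundary of $\mathbb D$, where strips stay away from the diagonal.

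**Lemma 6.3.** *Take $j$ as in Lemma 3.1, and fix $a>0$. There are a regular path $J$ on $\Sigma$ and a tame path $\tilde J$ on $X$, regular up to area $a$, whose signed index one counts agree in all classes of area at most $a$.*

*Proof.* Let $\mathcal N$ be a compact neighborhood of $T_\beta$ missing $\Delta$ and $V$. Let $\phi_s$ be a path of diffeomorphisms of $\Sigma$ that is $C^\infty$-close to the identity, and equals it for $s$ outside a compact subset of $(0,s_0)$. The number $s_0$ is chosen in Step 1.

Cutting off the action of $\phi_s$ on $X\setminus\Delta$ gives a path $\Psi_s$ of diffeomorphisms of $X$ with the same two properties. It agrees with $\phi_s$ on $\mathcal N$ and is the identity near $V$. Put
$$J_s=\phi_s^*j,\qquad \tilde J_s=\Psi_s^*I .$$

*Step 1: confinement.* Let $u$ be either the strip of a $J$-curve or a $\tilde J$-holomorphic strip, of area at most $a$. Put $v=\mathrm{AJ}(\phi_su)$ in the first case and $v=\mathrm{AJ}(\Psi_su)$ in the second.

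Each local sheet $y$ of $\phi_su$ satisfies
$$\partial_sy+j\,\partial_ty=(\partial_s\phi_s)(\phi_s^{-1}y),$$
and $\Psi_su$ satisfies the analogous equation in $X$. The map $\mathrm{AJ}$ is holomorphic and is a sum over sheets, and area controls energy. Hence $|\bar\partial v|\le c$, and $\int|dv|^2\le c$ over each unit square. The constant $c$ depends on $a$, but not on $s_0$ or $\phi$.

By Lemma 3.1, a lift of $v$ to $\mathbb C^g$ is real on $s=0$ after a translation. Reflect it across this line. On the unit disc about $(0,t)$, it is the Cauchy transform of a bounded function plus a holomorphic function of bounded energy. Therefore
$$|v(s,t)-v(0,t)|\le c's^{1/2}\qquad(s\le\tfrac12),$$
with $c'$ depending only on $c$.

By Lemma 3.1 and compactness of $X$, a point whose image is close to $\mathrm{AJ}(T_\beta)$ is close to $T_\beta$. So we can fix $s_0$ such that, for all sufficiently small $\phi$, every such $u$ maps $[0,s_0]\times\mathbb R$ into the interior of $\mathcal N$.

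*Step 2: regularity.* Components with constant $f$ are automatically regular. Every other component meets $0<s<s_0$. By the usual density of injective points [FHS], it has a point there at which $df$ and $d\pi$ are invertible and the projection of the whole curve to $\Sigma\times[0,1]$ is injective.

Near that point, the projected curve is a graph $s=h(y)$ with $dh\ne0$. Vary $\phi$ by the vector field $(s-h(y))Z(y)$, cut off near the point. Along the graph, this varies $J$ by a nonzero multiple of $\bar\partial h\otimes Z$, which is an arbitrary variation. The Sard–Smale argument thus makes $J$ regular for generic small $\phi$.

*Step 3: the correspondence.* For $s\le s_0$, Step 1 shows that both kinds of object are $g$-tuples of $J$-holomorphic maps to $\Sigma$ with distinct values. Near $s\ge s_0$, both structures are the standard integrable ones. There a holomorphic map to $X$ is the same thing as a divisor in $\Sigma\times\mathbb D$ of fiber degree $g$ containing no fiber. Normalizing the divisor gives the curve. So $J$-curves and $\tilde J$-holomorphic strips of area at most $a$ correspond bijectively.

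If $\mu\le1$, the curve is embedded, by Step 2 and Lemma 6.1. Let $\nu$ be its normal bundle. The identification $T_DX=H^0(D,\mathcal O_D(D))$ gives $u^*TX=\pi_*\nu$. It matches the linearized equation of the strip with the normal operator of the curve; over $s\le s_0$ this is just a direct sum over sheets. Hence the strip is regular too.

*Step 4: signs.* In both theories, a determinant line is oriented by pinching off a collar of the boundary ([FOOO, §8.1], [L, §6]). The closed remainder has its complex orientation. An orientation system prescribes orientations for the collars, compatibly with gluing at the ends.

Push-forward by $\pi$ preserves kernels and cokernels, commutes with pinching and with gluing at the ends, and is complex linear on the closed remainder. Along the boundary, it sums the tangent lines of the attaching circles to give the tangent spaces of the tori.

So an orientation system on $X$ induces one on $W$, independently of $J$, and corresponding rigid curves have equal signs. This assignment commutes with twisting by characters of $H_2(Y)$, so it is a bijection. ∎

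**Proof of Theorem 2.** In the strong case, index one classes have bounded area. Lemmas 6.2 and 6.3 then give $C_{\rm cyl}\simeq C$. This includes all weakly admissible diagrams when $c_1(\mathfrak s)$ is torsion.

In the remaining case, index one classes with $n<m$ have bounded area. So the lemmas give $C_{\rm cyl}/U^m\simeq C/U^m$ for every $m$.

Let $H=\mathrm{Hom}(C_{\rm cyl},C)$, a finite free complex over the Noetherian ring $\mathbb Z[[U]]$, and write $d$ for its differential. By the Artin–Rees lemma, $dH\cap U^mH\subset U\,dH$ for some $m\ge1$. Lift an equivalence modulo $U^m$ to a homogeneous $F\in H$. Then $dF=U\,dG$ for some homogeneous $G$. So $F-UG$ is a chain map, and it is an equivalence modulo $U$.

Its cone therefore has an operator $h$ with $\partial h+h\partial\equiv1$ modulo $U$. The chain map $\partial h+h\partial$ is invertible over $\mathbb Z[[U]]$, so the cone is contractible. ∎

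Together with Section 5, this proves Theorem 1 for the cylindrical groups.

## 7. Other remarks

Like [L, Theorem 1], our theorem concerns isomorphism classes. We do not address naturality; for that, see [JTZ] and [AM].

The table shows what replaces each part of the earlier proof.

| Ingredient of [L] | Replacement |
|---|---|
| Keeping intermediate diagrams admissible (§5) | Proposition 2.3 |
| Triangles, associativity and model counts (§§10–11) | Proposition 4.1 |
| Twin towers, their gluing and the count on the torus (§12, Appendix A) | Lemmas 5.2 and 5.3 |
| Quasi-nearly-symmetric structures (§13) | Lemma 6.3 |
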